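\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Conj}[Thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\Juf}{J_{\mathrm{uf}}}
\newcommand{\Jfr}{J_{\mathrm{fr}}}
\newcommand{\udim}{\underline{\dim}\,}
\newcommand{\ba}{\mathbf{a}}
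\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}

\title[A short proof of monoidal reachability]
{A short proof of monoidal reachability for acyclic cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sakamoto recently showed that, in the monoidal categorifications of acyclic type
given by quantum affine algebras and quiver Hecke algebras, the real simple modules
are exactly the cluster monomials. We give a short proof. The $\Lambda$-invariant
between a real module and any simple module is the maximum of a linear form on the
exponents of a Laurent expansion. It follows that, at an acyclic seed, a real module
either commutes with an unfrozen variable of the seed or determines a dimension vector
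with positive Tits form. In the second case an exceptional representation supplies a
cluster variable commuting with the module, and induction on the rank finishes the
proof. The argument also applies to subquivers of acyclic type in categorifications
which are not themselves of acyclic type.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Hernandez and Leclerc \cite{HL10} proposed to study tensor products of simple modules
by identifying a Grothendieck ring with a cluster algebra. Two large families of such
\emph{monoidal categorifications} are the categories
$\CC_{\mathfrak g}^{[a,b],\mathfrak s}$ of modules over quantum affine algebras
\cite{KKOP24} and the categories $\CC_w$ of modules over symmetric quiver Hecke
algebras \cite{KKKO18}. Let $\CC$ be one of them, with $[a,b]$ finite.

A simple module is \emph{real} if its tensor square is simple, and \emph{reachable} if
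its class is a cluster monomial. Reachable modules are real, and the converse is
expected.

\begin{Conj}[{\cite{HL10}; see also \cite[Conjecture 5.8]{Qin20}}]
Every real module in $\CC$ is reachable.
\end{Conj}

The purpose of this paper is to give a short proof of the following theorem of
Sakamoto \cite[\S8.3]{Sak}.

\begin{Thm}[Theorem~\ref{Thm:main}]\label{Thm:intro}
Suppose that $\CC$ categorifies a cluster algebra of acyclic type. Then the real
modules in $\CC$ are exactly the reachable ones, and the real prime modules are exactly
those whose classes are cluster variables.
\end{Thm}

The proof in \cite{Sak} has two parts. The first is a structure theory of maximal
commuting families of real prime modules, including unique prime factorization. The
second bounds the $\dd$-invariant from below by the generic $E$-invariant. It uses
tropical $F$-invariants \cite{Cao}, the compatible pointedness of simple modules and of
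the generic basis \cite{KK19,Plam13,Qin24}, and Fei's description of the vertices of
generic Newton polytopes \cite{Fei23}. A bound of Derksen--Weyman \cite{DW02} on the
number of canonical summands then joins the two parts.

We need none of these results. Our starting point is the following formula, which
comes directly from the basic properties of the $\Lambda$-invariant. Fix a monoidal
cluster $\{M_j\}_{j\in J}$, and let $\Supp X\subset\Z^J$ be the set of exponents in the
Laurent expansion of $[X]$.

\begin{Thm}[Theorem~\ref{Thm:max}]
If $L$ is real and $X$ is simple, then
\[
\Lambda(X,L)=\max_{\ba\in\Supp X}\sum_{j}a_j\Lambda(M_j,L),\qquad
\Lambda(L,X)=\max_{\ba\in\Supp X}\sum_{j}a_j\Lambda(L,M_j).
\]
\end{Thm}

When one of the two modules is reachable, this is a theorem of Cao
\cite[Theorem 5.16]{Cao}. The inequalities $\geq$ are proved for arbitrary simple
modules in \cite{CFM} and \cite[\S7.2]{Sak}. What matters here is that equality holds
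for a real module which is not yet known to be reachable.

Now let $L$ be real, let the seed be acyclic, and put $\bd=(\dd(L,M_j))_j$. Suppose that
$L$ commutes with no unfrozen $M_j$. The formula identifies the relevant linear form
with the Euler form $\langle-,\bd\rangle$, and it gives $\langle\bd,\bd\rangle>0$.
Hence a general representation of dimension vector $\bd$ has an exceptional summand. By
the formula again, the corresponding cluster variable commutes with $L$. We freeze that
variable and argue by induction. This proves a relative statement, in which $\CC$ need
not be of acyclic type.

\begin{Thm}[Theorem~\ref{Thm:relative}]
Let $I$ be a set of unfrozen vertices of a seed, and suppose that the full subquiver on
$I$ is mutation equivalent to an acyclic quiver. Then every real module which commutes
with $M_j$ for all $j\notin I$ is reachable by mutations in $I$.
\end{Thm}

For $\CC_w$ and $|I|\leq1$, this is due to Kashiwara--Kim \cite{KK19}, who do not need
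to assume reality.

On the monoidal side we quote the categorification theorem and standard properties of
$\Lambda$. On the quiver side we quote Kac's canonical decomposition, the
Happel--Ringel lemma, the Caldero--Keller formula for cluster variables, and the theorem
of Buan--Marsh--Reiten on subquivers. The Caldero--Keller formula, which \cite{Sak} also
uses, rests on the additive reachability theorem of \cite{BMRRT}. Two of our devices are
borrowed. Tensoring with a high power of a real module to force commutation is used in
\cite{KK19,Laurent,Sak}, and induction on the rank is familiar from the additive
problem; see for instance \cite{Hub11}. We do not reprove the monoidal cluster-tilting
theory of \cite[\S6]{Sak}, which holds beyond the acyclic case.

\section{Invariants of monoidal categories}\label{sec:invariants}

\subsection{Settings}

Throughout, $\CC$ is one of the following categories.
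\begin{enumerate}
\item[(i)] The category $\CC_{\mathfrak g}^{[a,b],\mathfrak s}$ of
\cite[Definition 6.16]{KKOP24}. Here $\mathfrak g$ is a finite-dimensional simple Lie
algebra, $\mathfrak s$ is an admissible sequence and $[a,b]$ is a finite interval. Its
objects are finite-dimensional modules over the quantum loop algebra of $\mathfrak g$.
\item[(ii)] The category $\CC_w$ of \cite{KKKO18}, for a Weyl group element $w$. Its
objects are finite-dimensional graded modules over a symmetric quiver Hecke algebra in
characteristic $0$. We write $\otimes$ for convolution and disregard grading shifts.
\end{enumerate}
Let $\Irr\CC$ be the set of isomorphism classes of simple objects, and let $K$ be the
Grothendieck ring, specialized at $q=1$ in case (ii). The product $\otimes$ is exact,
and $K$ is a commutative ring with $\Z$-basis $\{[X]\mid X\in\Irr\CC\}$.

\begin{Def}
A module $L\in\Irr\CC$ is \emph{real} if $L\otimes L$ is simple. It is \emph{prime} if
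it is neither trivial nor a tensor product of two non-trivial objects of $\CC$.
\end{Def}

\begin{Rem}
As observed in \cite[\S4.2]{Sak}, allowing factors outside $\CC$ does not change the
notion of primeness. Indeed, let $X\otimes Y\in\Irr\CC$. In case (i), membership in $\CC$
means that the highest monomial involves only certain variables \cite[\S6.3]{PBW24}, and
the highest monomials of $X$ and $Y$ divide that of $X\otimes Y$. In case (ii),
membership means that a set of weights $W(-)$ lies in a certain cone, and
$W(X),W(Y)\subset W(X\otimes Y)$ \cite[(2.5), Lemma 2.2]{strata}. In both cases
$X,Y\in\CC$.
\end{Rem}

\subsection{Invariants}

For $X,Y\in\Irr\CC$, let $\Lambda(X,Y)\in\Z$ be the invariant attached to the $R$-matrix
in \cite[\S3]{KKKO18} and \cite[\S3]{KKOP20}. It is shown there that
\[
\dd(X,Y):=\tfrac12\bigl(\Lambda(X,Y)+\Lambda(Y,X)\bigr)\in\Z_{\geq0}.
\]
We use the following known properties.

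\begin{Prop}[{\cite[Lemma 3.2.3]{KKKO18}, \cite[Corollary 3.17]{KKOP20}}]
\label{Prop:commute}
Let $L,X\in\Irr\CC$ with $L$ real. Then $L\otimes X$ is simple if and only if
$\dd(L,X)=0$.
\end{Prop}

In this case we say that $L$ and $X$ \emph{commute}. In particular $\Lambda(L,L)=0$ for
every real $L$.

\begin{Prop}[{\cite[Lemma 3.1.5, Proposition 3.2.10]{KKKO18},
\cite[Lemma 3.10, Propositions 3.11, 4.2]{KKOP20}}]\label{Prop:subadd}
Let $L,X,Y\in\Irr\CC$, and let $S$ be a composition factor of $X\otimes Y$. Then
\[
\Lambda(L,S)\leq\Lambda(L,X)+\Lambda(L,Y),\qquad
\Lambda(S,L)\leq\Lambda(X,L)+\Lambda(Y,L).
\]
Both are equalities if $X\otimes Y$ is simple, and also if $L$ is real and commutes with
$X$ and $Y$.
\end{Prop}

The inequalities extend to any number of factors by induction.

\begin{Prop}[{\cite{KKKO15}, \cite[Theorem 4.1.1]{KKKO18}, \cite[Theorem 4.11]{KKOP20}}]
\label{Prop:head}
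Let $L,X\in\Irr\CC$ with $L$ real. The head $L\nabla X$ and the socle $L\Delta X$ of
$L\otimes X$ are simple, and
\[
\Lambda(L,L\nabla X)=\Lambda(L,X),\qquad \Lambda(L\Delta X,L)=\Lambda(X,L).
\]
\end{Prop}

\begin{Prop}[{\cite[Corollary 3.18]{Loc}, \cite[Proposition 2.17]{PBW24}}]
\label{Prop:power}
Let $L,X\in\Irr\CC$ with $L$ real. For all sufficiently large $m$, every composition
factor of $L^{\otimes m}\otimes X$ commutes with $L$.
\end{Prop}

\section{Monoidal categorification of cluster algebras}\label{sec:cat}

\subsection{The cluster structure on $K$}

Let $J=\Juf\sqcup\Jfr$ be a finite set. Consider a cluster pattern with seeds
$((x_{j;t})_{j\in J},\tB_t)$, indexed by the vertices $t$ of the $|\Juf|$-regular tree
$\TT$. Each $\tB_t$ is a $J\times\Juf$ integer matrix with skew-symmetric principal
part. Let $\overline{\mathcal A}$ be the ring generated by all the $x_{j;t}$. The frozen
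variables are counted as cluster variables and are not inverted. The Laurent phenomenon
\cite{FZ02}, \cite[Proposition 11.2]{FZ03} says that
\begin{equation}\label{eq:Laurent}
\overline{\mathcal A}\subset
\Z[x_{i;t}^{\pm1},\,x_{j;t}\mid i\in\Juf,\ j\in\Jfr]\qquad\text{for all }t\in\TT.
\end{equation}
For $I\subset J$ we regard $\Z^I$ as a subgroup of $\Z^J$. We write $e_j$ for the unit
vectors and $\ba\cdot\bb$ for the standard scalar product.

\begin{Thm}[{\cite[Theorem 11.2.3]{KKKO18}, \cite[Theorem 8.1]{KKOP24}}]\label{Thm:cat}
There are a cluster pattern and an identification $K=\overline{\mathcal A}$ with the
following properties.
\begin{enumerate}
\item[(i)] Every cluster monomial is the class of a simple module. In particular
$x_{j;t}=[M_{j;t}]$ for some $M_{j;t}\in\Irr\CC$.
\item[(ii)] For each $t$, the matrix $\Lambda_t=(\Lambda(M_{i;t},M_{j;t}))_{i,j\in J}$
satisfies $\tB_t^{\mathsf T}\Lambda_t=(2\,\mathrm{Id}\ \ 0)$.
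\end{enumerate}
\end{Thm}

The modules in (i) are called \emph{reachable}. They are real, since the square of a
cluster monomial is a cluster monomial.

When $t$ is fixed we omit it from the notation. We put
$M^{\ba}=\bigotimes_jM_j^{\otimes a_j}$ for $\ba\in\Z_{\geq0}^J$, and
$\lambda(\ba,\bb)=\ba^{\mathsf T}\Lambda_t\bb$ for $\ba,\bb\in\Z^J$. The form $\lambda$
is skew-symmetric because the $M_j$ commute, and (ii) reads
\begin{equation}\label{eq:compatible}
\lambda(\tB\bv,\ba)=2\,\bv\cdot\ba\qquad(\bv\in\Z^{\Juf},\ \ba\in\Z^J).
\end{equation}
In particular $\tB$ is injective.

\subsection{Laurent expansions}\label{ssec:Laurent}

Fix $t\in\TT$. For $X\in\Irr\CC$, write $[X]=\sum_{\ba}n_{\ba}\mathbf x^{\ba}$ and set
\[
\Supp X:=\{\ba\in\Z^J\mid n_{\ba}\neq0\}.
\]
If the entries of $\bc$ are large, then
\begin{equation}\label{eq:factors}
[X\otimes M^{\bc}]=\sum_{\ba\in\Supp X}n_{\ba}[M^{\ba+\bc}],
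\end{equation}
and the $M^{\ba+\bc}$ are pairwise non-isomorphic simple modules. So they are precisely
the composition factors of $X\otimes M^{\bc}$, and all $n_{\ba}$ are non-negative, as
noted in \cite{HL10}.

The next lemma is known (see \cite{KK19,Laurent,Sak}). We include a direct proof.

\begin{Lem}\label{Lem:basic}
\begin{enumerate}
\item[(i)] If $X\in\Irr\CC$ commutes with every $M_j$, then $X\simeq M^{\ba}$ for some
$\ba\in\Z_{\geq0}^J$.
\item[(ii)] Every $M_j$ is prime.
\item[(iii)] If $j\in\Jfr$, then $M_j$ commutes with every $X\in\Irr\CC$.
\end{enumerate}
\end{Lem}

\begin{proof}
We first check that $\mathbf x^{\ba}\in K$ implies $\ba\in\Z_{\geq0}^J$. For the frozen
entries this is \eqref{eq:Laurent}. Let $k\in\Juf$, and write the exchange relation as
$x_kx_k'=p$. If $a_k<0$, then \eqref{eq:Laurent} at $\mu_kt$ makes $p$ a unit in the ring
of integral Laurent polynomials of that seed. This is impossible, since $p$ is a sum of
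two monomials.

(i) By Propositions~\ref{Prop:commute} and~\ref{Prop:subadd}, $X\otimes M^{\bc}$ is
simple. Hence $[X]=\mathbf x^{\ba}$ by \eqref{eq:factors}, and $\ba\in\Z_{\geq0}^J$.

(ii) If $M_j\simeq X\otimes Y$, then $X$ and $Y$ are simple, and their classes are
invertible Laurent polynomials with non-negative coefficients. So $[X]=\mathbf x^{\ba}$
and $[Y]=\mathbf x^{\bb}$, where $\ba,\bb\in\Z_{\geq0}^J$ and $\ba+\bb=e_j$. One of
$\ba,\bb$ is zero.

(iii) Products of cluster variables span $K$. Hence $X$ is a composition factor of a
tensor product of modules $M_{i;t'}$, for various $i$ and $t'$. Each of them commutes
with $M_j$, because $M_j$ belongs to every monoidal cluster.
Proposition~\ref{Prop:subadd} gives $\dd(M_j,X)\leq0$.
\end{proof}

\section{A tropical formula for real modules}\label{sec:tropical}

In this section $t\in\TT$ is arbitrary and $L\in\Irr\CC$ is real. Define two linear forms
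on $\Z^J$ and a vector by
\[
\ell(\ba):=\sum_{j\in J}a_j\Lambda(M_j,L),\qquad
r(\ba):=\sum_{j\in J}a_j\Lambda(L,M_j),\qquad
\bd:=(\dd(L,M_j))_{j\in J}.
\]
Then $\bd\in\Z_{\geq0}^{\Juf}$ by Lemma~\ref{Lem:basic}(iii), and
\begin{equation}\label{eq:sum}
\ell(\ba)+r(\ba)=2\,\bd\cdot\ba.
\end{equation}

\subsection{The formula}

\begin{Lem}\label{Lem:attained}
Let $X,Y\in\Irr\CC$. Each of the two inequalities in Proposition~\ref{Prop:subadd} is an
equality for some composition factor $S$ of $X\otimes Y$.
\end{Lem}

\begin{proof}
Take $m$ large, and let $X'$ and $Y'$ be obtained from $X$ and $Y$ by applying
$L\nabla-$ $m$ times. They commute with $L$ by Proposition~\ref{Prop:power}. Let $Z$ be
a composition factor of $X'\otimes Y'$. Propositions~\ref{Prop:subadd}
and~\ref{Prop:head} give
\[
\Lambda(L,Z)=\Lambda(L,X')+\Lambda(L,Y')=\Lambda(L,X)+\Lambda(L,Y).
\]
Since $K$ is commutative, $Z$ is a composition factor of
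$L^{\otimes2m}\otimes X\otimes Y$, hence of $L^{\otimes 2m}\otimes S$ for some
composition factor $S$ of $X\otimes Y$. As $\Lambda(L,L)=0$, we get
$\Lambda(L,Z)\leq\Lambda(L,S)$. So the first inequality is an equality for $S$. For the
second one, use $L\Delta-$ and $\Lambda(-,L)$ in the same way.
\end{proof}

\begin{Thm}\label{Thm:max}
For every real $L$ and every $X\in\Irr\CC$, we have
\[
\Lambda(X,L)=\max_{\ba\in\Supp X}\ell(\ba),\qquad
\Lambda(L,X)=\max_{\ba\in\Supp X}r(\ba).
\]
\end{Thm}

\begin{proof}
By Proposition~\ref{Prop:subadd}, $\Lambda(M^{\bb},L)=\ell(\bb)$ for
$\bb\in\Z_{\geq0}^J$. Thus Lemma~\ref{Lem:attained} and \eqref{eq:factors} give
$\Lambda(X,L)+\ell(\bc)=\max_{\ba\in\Supp X}\ell(\ba+\bc)$. The second formula follows
in the same way.
\end{proof}

Taking $M_j$ as the real module, we obtain
\begin{equation}\label{eq:Mj}
\Lambda(X,M_j)=\max_{\ba\in\Supp X}\lambda(\ba,e_j),\qquad
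\Lambda(M_j,X)=\max_{\ba\in\Supp X}\lambda(e_j,\ba).
\end{equation}
For $X=L$, by \eqref{eq:sum} and skew-symmetry, this says that
\begin{equation}\label{eq:range}
\min_{\ba\in\Supp L}\lambda(e_j,\ba)=\ell(e_j)-2d_j,\qquad
\max_{\ba\in\Supp L}\lambda(e_j,\ba)=\ell(e_j).
\end{equation}

\subsection{A strict inequality}

\begin{Prop}\label{Prop:strict}
If $\bd\neq0$, then $\ell(\tB\bd)<0$.
\end{Prop}

\begin{proof}
Apply Theorem~\ref{Thm:max} with the real module $T=\bigotimes_{j\in J}M_j$. It gives
$\bg\in\Supp L$ such that
\[
\sum_j\lambda(e_j,\bg)=\Lambda(T,L)=\sum_j\ell(e_j).
\]
By \eqref{eq:range}, $\lambda(e_j,\bg)\leq\ell(e_j)$ for each $j$, so equality holds for
each $j$. Thus $\ell=\lambda(-,\bg)$, and $\ell(\tB\bd)=2\,\bd\cdot\bg$ by
\eqref{eq:compatible}.

Choose $k$ with $d_k>0$, and take $m$ large. Laurent coefficients are non-negative, so
$\mathbf x^{m\bg+e_k}$ occurs in $[L]^mx_k$. Hence $m\bg+e_k\in\Supp Y$ for some
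composition factor $Y$ of $L^{\otimes m}\otimes M_k$. By \eqref{eq:sum},
Theorem~\ref{Thm:max} and Proposition~\ref{Prop:power},
\[
m\,\bd\cdot\bg+d_k=\tfrac12(\ell+r)(m\bg+e_k)\leq\dd(L,Y)=0.
\]
Therefore $\bd\cdot\bg<0$.
\end{proof}

\section{Monoidal reachability for acyclic cluster algebras}\label{sec:reach}

\subsection{Representations of acyclic quivers}

Let $Q$ be a finite acyclic quiver with vertex set $I$. We consider finite-dimensional
complex representations of $Q$. The Euler form
\[
\langle\bu,\bv\rangle:=\sum_{i\in I}u_iv_i-\sum_{i\to j}u_iv_j
\]
satisfies $\langle\udim U,\udim V\rangle=\dim\Hom(U,V)-\dim\Ext^1(U,V)$. The path
algebra is hereditary, so $\Ext^1$ is right exact in each variable and
subrepresentations of projectives are projective. Let $P_k$ be the indecomposable
projective at $k$, and put $\bp_k=\udim P_k$. The $\bp_k$ form a basis of $\Z^I$, and
$\langle\bp_k,\bv\rangle=v_k$. An indecomposable representation $U$ is
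\emph{exceptional} if $\Ext^1(U,U)=0$.

\begin{Prop}[{\cite[Proposition 3]{Kac82}}]\label{Prop:Kac}
For every $\bd\in\Z_{\geq0}^I$ there is a representation $V=\bigoplus_iV_i$ of dimension
vector $\bd$ such that $\End(V_i)=\C$ for all $i$ and $\Ext^1(V_i,V_j)=0$ for all
$i\neq j$.
\end{Prop}

\begin{Lem}[{\cite[Lemma 4.1]{HR82}}]\label{Lem:HR}
If $V,V'$ are indecomposable and $\Ext^1(V',V)=0$, then every non-zero map $V\to V'$ is
injective or surjective.
\end{Lem}

The proof of the next lemma is a standard use of these two facts; compare
\cite[\S4]{Sch92}.

\begin{Lem}\label{Lem:summand}
Let $\bd\in\Z_{\geq0}^I$ satisfy $\langle\bd,\bd\rangle>0$. Then there is an exceptional
representation $U$ such that, for every subrepresentation $U'\subset U$,
\[
\langle\udim U',\bd\rangle\geq0,\qquad\langle\bd,\udim U/U'\rangle\geq0.
\]
\end{Lem}

\begin{proof}
Take $V$ as in Proposition~\ref{Prop:Kac}, and choose $i,j$ with
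$\langle\udim V_i,\udim V_j\rangle>0$. If $i=j$, then $V_i$ is exceptional because
$\End(V_i)=\C$. If $i\neq j$, there is a non-zero map $V_i\to V_j$, and it is injective
or surjective by Lemma~\ref{Lem:HR}. Accordingly, $\Ext^1(V_j,V_i)=0$ surjects onto
$\Ext^1(V_i,V_i)$ or onto $\Ext^1(V_j,V_j)$.

In every case one of the summands, say $U$, is exceptional. Then
$\Ext^1(U,V)=\Ext^1(V,U)=0$. By right exactness, $\Ext^1(U',V)=\Ext^1(V,U/U')=0$, and
the inequalities follow.
\end{proof}

A quiver is \emph{mutation-acyclic} if it is mutation equivalent to an acyclic quiver.

\begin{Thm}[{\cite[Corollary 5.3]{BMR08}}]\label{Thm:BMR}
Every full subquiver of a mutation-acyclic quiver is mutation-acyclic.
\end{Thm}

\subsection{Cluster variables commuting with a real module}

For $t\in\TT$ with $\tB_t=(b_{ij})$ and for $I\subset\Juf$, let $Q_{t,I}$ be the quiver
with vertex set $I$ and $\max\{b_{ij},0\}$ arrows from $j$ to $i$. Let $\TT(t,I)$ be the
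set of vertices of $\TT$ obtained from $t$ by mutations in $I$. These mutations act on
$Q_{t,I}$ by quiver mutation, and they do not change $M_{j;t}$ for $j\notin I$. The
cluster algebra is \emph{of acyclic type} if $Q_{t,\Juf}$ is mutation-acyclic.

In this subsection we fix $t$ and $I$ such that $Q=Q_{t,I}$ is acyclic. Note that
$b_{ij}=\langle e_i,e_j\rangle-\langle e_j,e_i\rangle$ for $i,j\in I$. Let
$\Gr_{\bv}(U)$ be the variety of subrepresentations of $U$ of dimension vector $\bv$, and
let $\chi$ be the Euler characteristic.

\begin{Thm}[{\cite[Theorem 4]{CK06}, \cite[Theorem 5.1]{DWZ10},
\cite[Corollary 6.3]{FZ07}}]\label{Thm:CC}
Let $U$ be an exceptional representation of $Q$ of dimension vector $\bu$. There are
$t'\in\TT(t,I)$, $k\in I$ and $\bg_U\in\Z^J$ such that
\[
x_{k;t'}=\sum_{\bv}\chi(\Gr_{\bv}(U))\,\mathbf x^{\bg_U+\tB\bv},
\qquad (\bg_U)_i=-\langle e_i,\bu\rangle\quad(i\in I).
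\]
\end{Thm}

This is the Caldero--Keller formula, with the variables outside $I$ regarded as
coefficients. The last two references provide the passage to arbitrary coefficients; see
also \cite[\S2.3]{Qin12}. The entries of $\bg_U$ outside $I$ will play no role.

We write $X_U$ for the real module $M_{k;t'}$. Every element of $\Supp X_U$ has the form
$\bg_U+\tB\bv$, where $\bv$ is the dimension vector of a subrepresentation of $U$. The
values $\bv=0$ and $\bv=\bu$ both occur, since $\tB$ is injective. For $i\in I$ we have
\begin{equation}\label{eq:exponent}
(\bg_U+\tB\bv)_i=-\langle\bv,e_i\rangle-\langle e_i,\bu-\bv\rangle.
\end{equation}

Let $L$ be a real module, with $\ell,r,\bd$ as in Section~\ref{sec:tropical}.

\begin{Lem}\label{Lem:Euler}
Suppose that $d_i>0$ for $i\in I$ and $d_j=0$ for $j\notin I$. Then
\[
\ell(\tB\bv)=-2\langle\bv,\bd\rangle\qquad\text{for all }\bv\in\Z^I.
\]
\end{Lem}

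\begin{proof}
Put $\theta(\bv)=-\frac12\ell(\tB\bv)$. It suffices to show that $\theta(\bp_k)=d_k$ for
all $k\in I$. Let $X=X_{P_k}$ and $\bc=\bg_{P_k}+\tB\bp_k$. Then
\[
\Supp X=\{\bc-\tB\bw\mid\bw\in E\},
\]
where $E$ is a set of dimension vectors of quotients of $P_k$ containing $0$ and $\bp_k$.
By \eqref{eq:exponent}, $c_i=-\delta_{ik}$ for $i\in I$.

Both $L$ and $X$ are real, so Theorem~\ref{Thm:max} computes $\Lambda(X,L)$ in two ways.
The reality of $L$ gives
\[
\Lambda(X,L)=\ell(\bc)+2\max_{\bw\in E}\theta(\bw).
\]
Next, by \eqref{eq:Mj} and \eqref{eq:compatible}, we have
$\Lambda(X,M_j)=\max_{\bw\in E}(\lambda(\bc,e_j)-2w_j)=\lambda(\bc,e_j)$ for all $j\in J$.
So the reality of $X$ gives
\[
\Lambda(X,L)=\max_{\ba\in\Supp L}\lambda(\bc,\ba)
=\max_{\ba\in\Supp L}\Bigl(-\lambda(e_k,\ba)+\sum_{j\notin I}c_j\lambda(e_j,\ba)\Bigr)
=\ell(\bc)+2d_k.
\]
The last equality follows from \eqref{eq:range}, which shows in particular that
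$\lambda(e_j,-)$ is constant on $\Supp L$, with value $\ell(e_j)$, for $j\notin I$.
Comparing the two results, we get
\[
d_k=\max_{\bw\in E}\theta(\bw).
\]

We now use induction on $\dim P_k$. A proper subrepresentation of $P_k$ is a direct sum,
possibly empty, of projectives $P_j$ of smaller dimension, and these satisfy
$\theta(\bp_j)=d_j>0$. Hence $\theta(\bw)\leq\theta(\bp_k)$ for every non-zero
$\bw\in E$, and so $d_k=\max\{0,\theta(\bp_k)\}$. Since $d_k>0$, we conclude that
$\theta(\bp_k)=d_k$.
\end{proof}

\begin{Prop}\label{Prop:step}
Suppose that $I\neq\emptyset$ and that the real module $L$ commutes with $M_j$ for all
$j\notin I$. Then $L$ commutes with $M_{k;t'}$ for some $k\in I$ and $t'\in\TT(t,I)$.
\end{Prop}

\begin{proof}
If $d_k=0$ for some $k\in I$, take $t'=t$. Otherwise Lemma~\ref{Lem:Euler} applies, and
Proposition~\ref{Prop:strict} gives $\langle\bd,\bd\rangle>0$. Let $U$ be as in
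Lemma~\ref{Lem:summand}, with dimension vector $\bu$.

By Theorem~\ref{Thm:max}, there are dimension vectors $\bv,\bv'$ of subrepresentations of
$U$ such that $\Lambda(X_U,L)=\ell(\bg_U+\tB\bv)$ and $\Lambda(L,X_U)=r(\bg_U+\tB\bv')$.
Using \eqref{eq:sum}, and then Lemma~\ref{Lem:Euler} and \eqref{eq:exponent}, we obtain
\begin{align*}
\dd(L,X_U)
&=\tfrac12\,\ell\bigl(\tB(\bv-\bv')\bigr)+\bd\cdot(\bg_U+\tB\bv')\\
&=-\langle\bv-\bv',\bd\rangle-\langle\bv',\bd\rangle-\langle\bd,\bu-\bv'\rangle\\
&=-\langle\bv,\bd\rangle-\langle\bd,\bu-\bv'\rangle\ \leq\ 0.
\end{align*}
Thus $L$ commutes with $X_U$.
\end{proof}

\subsection{Monoidal reachability}

\begin{Thm}\label{Thm:relative}
Let $t\in\TT$ and $I\subset\Juf$ be such that $Q_{t,I}$ is mutation-acyclic. Let $L$ be a
real module which commutes with $M_{j;t}$ for all $j\in J\setminus I$. Then $[L]$ is a
cluster monomial of a seed in $\TT(t,I)$.
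\end{Thm}

\begin{proof}
We use induction on $|I|$. The case $I=\emptyset$ is Lemma~\ref{Lem:basic}(i). Let
$I\neq\emptyset$. The statement is unchanged if $t$ is replaced by another vertex of
$\TT(t,I)$, so we may assume that $Q_{t,I}$ is acyclic. Take $k$ and $t'$ as in
Proposition~\ref{Prop:step}, and put $I'=I\setminus\{k\}$. Then $L$ commutes with
$M_{j;t'}$ for all $j\notin I'$. The quiver $Q_{t',I'}$ is a full subquiver of $Q_{t',I}$,
so it is mutation-acyclic by Theorem~\ref{Thm:BMR}. By induction, $[L]$ is a cluster
monomial of a seed in $\TT(t',I')\subset\TT(t,I)$.
\end{proof}

\begin{Thm}\label{Thm:main}
Suppose that $\overline{\mathcal A}$ is of acyclic type. A simple module in $\CC$ is real
exactly when it is reachable, and it is real and prime exactly when its class is a cluster
variable.
\end{Thm}

\begin{proof}
Reachable modules are real. A real module commutes with the frozen $M_j$ by
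Lemma~\ref{Lem:basic}(iii), so it is reachable by Theorem~\ref{Thm:relative} with
$I=\Juf$. If a reachable module $\bigotimes_jM_{j;t}^{\otimes a_j}$ is prime, then
$\sum_ja_j=1$, and its class is a cluster variable. Conversely, every $M_{j;t}$ is prime
by Lemma~\ref{Lem:basic}(ii).
\end{proof}

\end{document}
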